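\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{{\mathbb{E}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On Hadwiger's covering problem with rotations allowed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hadwiger's covering problem, similar copies, convex body, Borsuk's problem, deletion method}

\subjclass[2020]{Primary 52C17; Secondary 52A20, 52A23, 52A55, 52B11}

\begin{document}

\begin{abstract}
Hadwiger's covering problem asks how many smaller homothetic copies are needed to cover a convex body in $\mathbb{E}^n$. The conjectured maximum $2^n$ is attained by the cube. Once the copies may be rotated, however, $n+1$ smaller cubes are enough.

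Let $s(n)$ be the least number such that every convex body in $\mathbb{E}^n$ can be covered by $s(n)$ smaller similar copies of itself. It is known that $s(n)=O(2^n n\log n)$, while Borsuk's problem provides lower bounds of the form $c^{\sqrt n}$.

We determine $s(n)$ up to a polynomial factor by proving that
$$
s(n)\ge \frac{2^n}{16n^2}.
$$
Thus, in the worst case, rotations do not change the exponential rate in Hadwiger's problem.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Asymptotic bound on the number of smaller similar copies}

A \emph{smaller similar copy} of a convex body $K\subset\E^n$ is a set $g(\lambda K)$, where $0<\lambda<1$ and $g$ is an isometry of $\E^n$. Let $s(K)$ be the least number of such copies that cover $K$, and let $H(K)$ be the corresponding number when $g$ has to be a translation. We write $s(n)$ and $H(n)$ for the maxima of these quantities over all convex bodies in $\E^n$. Clearly, $s(n)\le H(n)$.

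The cube shows that $H(n)\ge 2^n$, and the conjecture of Hadwiger~\cite{Ha} and of Gohberg and Markus~\cite{GM} states that equality holds. The planar case is due to Levi~\cite{Le}, and a proof for $n=3$ was recently given by Aiger, Har-Peled and \v{Z}u\v{z}i\'c~\cite{AHZ} (preprint). In high dimensions, the classical bound $(4+o(1))^n$ was improved by Huang--Slomka--Tkocz--Vritsiou~\cite{HSTV} and by Campos--van Hintum--Morris--Tiba~\cite{CHMT}, and Gorodzha~\cite{Go} (preprint) has now shown that $H(n)=O(2^n n\log n)$. The history of the problem is surveyed in~\cite{BK} and~\cite[Ch.~3]{BMP}.

Rotations make the conjectured extremal body very easy to cover. Fejes T\'oth and Kuperberg observed that $n+1$ smaller cubes can cover the cube in $\E^n$, and asked for the exact number; see~\cite{Ku}, and see~\cite{Cube} for the history and a recent solution for $n=3$. This leads to the question of whether every convex body admits a substantial saving of this kind, that is, how fast $s(n)$ grows. We have not found the question for general bodies treated in the literature. The best lower bounds that we can extract from earlier work are of the form $c^{\sqrt n}$; see Section~\ref{sec:borsuk}.

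As for upper bounds, Rogers and Zong~\cite{RZ} proved that for convex bodies $K,L\subset\E^n$, $n\ge3$, one can cover $K$ by at most
\[
\frac{\Vol(K-L)}{\Vol(L)}\,(n\log n+n\log\log n+5n)
\]
translates of $L$. Taking $L=-\lambda K$ and letting $\lambda\to1$ gives
\begin{equation}\label{eq:upper}
s(n)\le 2^n(n\log n+n\log\log n+5n).
\end{equation}
We prove that~\eqref{eq:upper} is sharp up to a polynomial factor.

\begin{theorem}\label{thm:main}
For every $n$ there is an origin-symmetric convex polytope $K\subset\E^n$ which cannot be covered by fewer than $2^n/(16n^2)$ congruent copies of its interior. Consequently,
\[
s(n)\ge \frac{2^n}{16n^2}\qquad\text{and}\qquad s(n)=2^{\,n+O(\log n)}.
\]
\end{theorem}

The second sentence follows from the first one and~\eqref{eq:upper}, because $\lambda K\subset\inter K$ for $0<\lambda<1$. Reflections are allowed throughout.

\begin{remark}
A factor of order $n^3\log n$ remains between the two bounds. We do not determine $s(n)$ exactly, and our method says nothing about the exact number for the cube.
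\end{remark}

\subsection{Comparison with Borsuk's problem}\label{sec:borsuk}

Write $b(n)$ for the number of parts of smaller diameter needed, in the worst case, to partition a set of diameter $1$ in $\E^n$. Such a set lies in a convex body of diameter $1$, and smaller similar copies of this body have diameter less than $1$. Hence
\[
b(n)\le s(n)\le H(n),
\]
and the problem for similar copies lies between those of Borsuk and of Hadwiger.

The lower bound $b(n)>1.2^{\sqrt n}$ for large $n$ is due to Kahn and Kalai~\cite{KK}. Its base was increased by Raigorodskii~\cite{Ra}, and recently in~\cite{AKKR} and~\cite{Caps}. In the other direction, $b(n)\le(\sqrt{3/2}+o(1))^n$ by the results of Schramm~\cite{Sch} and of Bourgain and Lindenstrauss~\cite{BL}. Theorem~\ref{thm:main} therefore cannot follow from any lower bound on $b(n)$. It shows that $s(n)$ is exponentially larger than $b(n)$ and is within a polynomial factor of $H(n)$.

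\subsection{Other kinds of copies}

If the ratio is fixed before the body is chosen, then the polynomial loss disappears, and one can take the body to be a box.

\begin{theorem}\label{thm:box}
For every $n$ and $0<\lambda<1$ there is a rectangular box $K\subset\E^n$ such that the least number of congruent copies of $\lambda K$ covering $K$ equals $\lceil1/\lambda\rceil^n$.
\end{theorem}

Nasz\'odi~\cite{Na} showed that there is $\lambda_n<1$ such that every convex body $K\subset\E^n$ can be covered by $H(n)$ translates of $\lambda_nK$. So, if the ratio may depend only on the dimension, the worst-case number of similar copies lies between $2^n$ and $H(n)$. It equals $2^n$ in every dimension where Hadwiger's conjecture holds.

In spherical and hyperbolic geometry there are no homotheties, but covering by congruent copies of the interior still makes sense, and our lower bound carries over.

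\begin{theorem}\label{thm:curved}
The $n$-dimensional sphere and the $n$-dimensional hyperbolic space each contain a convex polytope which cannot be covered by fewer than $2^n/(16n^2)$ congruent copies of its interior.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} does not extend to affine copies: every convex body $K\subset\E^n$ is covered by $n+1$ of its affine images of smaller volume. Indeed, let $[p_0,p_1]$ be a diameter of $K$, and put $\varphi(x)=\langle x-p_0,p_1-p_0\rangle/\|p_1-p_0\|^2$, so that $0\le\varphi\le1$ on $K$. For $k=0,\dots,n$ and small $\eta>0$ define
\begin{align*}
\theta_k(x)&=\tfrac12+\bigl(n+\tfrac12\bigr)\bigl(\varphi(x)-\tfrac{2k+1}{2n+2}\bigr),\\
h_k(x)&=(1-\eta)x+\eta\bigl(p_0+\theta_k(x)(p_1-p_0)\bigr).
\end{align*}
If $x\in K$ and $k\le(n+1)\varphi(x)\le k+1$, then $\theta_k(x)\in[0,1]$ and $h_k(x)\in K$. Thus the sets $h_k^{-1}(K)$ cover $K$. Their volume is smaller than that of $K$, as $h_k$ has determinant $(1-\eta)^{n-1}(1+(n-\frac12)\eta)>1$.
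\end{remark}

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

We take $K=D_\tau P$, where $P$ is a fixed polytope, $D_\tau=\diag(\tau,\tau^2,\dots,\tau^n)$, and $\tau>0$ is very small. In the coordinates of $P$, an isometry is either very large in norm or close to a \emph{triangular} map, which changes each coordinate by a sign and by an affine function of the preceding ones. A map of very large norm cannot send $n+1$ given affinely independent points into $P$. So it suffices to find exponentially many points in general position on $\partial P$ such that every triangular map other than $\pm\id$ sends only $O(n^2)$ of them into $P$. This reduction is Lemma~\ref{lem:transfer}.

Our points lie close to the vertices of an $(n-1)$-dimensional cube. The $i$-th point is lifted to a height $b_i$ and pulled inwards by about $b_i^2$, where the heights decrease very rapidly. A perturbation of this shape was used by Gerencs\'er and Harangi~\cite{GH} to construct large acute sets.

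A triangular map can send one of the points into $P$ in two ways. First, all cube coordinates of the point may decrease in absolute value. We assign the vertices of the cube to the heights at random, and then no triangular map does this to more than $O(n^2)$ points; see Lemma~\ref{lem:signs}. This step combines a union bound over the covering sets with the deletion of bad pairs, as in the covering bounds of Arman, Bondarenko and Prymak~\cite{ABP} and of these authors with Radchenko~\cite[Sect.~2.3]{ABPR}. Deletion among random vertices of a cube goes back to Erd\H{o}s and F\"uredi~\cite{EF}.

Otherwise, the $i$-th point must move by a distance of order $t/b_i$, where $t$ is the common change of height; see Lemma~\ref{lem:displacement}. These distances grow so quickly with $i$ that a single affine map can realize at most $n+1$ of them. The two cases are put together in Section~\ref{sec:final}.

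\section{Proofs}

\subsection{Notation}

We write $x=(x_1,\dots,x_n)$ and $\|x\|_\infty=\max_j|x_j|$. On spaces of matrices and of affine maps we fix arbitrary norms, denoted by $\|\cdot\|$. A finite set in $\E^n$ is in \emph{general position} if each of its subsets with at most $n+1$ points is affinely independent.

An affine map $h\colon\E^n\to\E^n$ is \emph{triangular} if
\begin{equation}\label{eq:triangular}
h(x)_j=\eps_jx_j+\ell_j(x_1,\dots,x_{j-1}),\qquad j=1,\dots,n,
\end{equation}
where $\eps_j\in\{-1,1\}$ and $\ell_j$ is an affine function; in particular, $\ell_1$ is a constant.

For $\tau>0$, let $D_\tau=\diag(\tau,\tau^2,\dots,\tau^n)$. We call $h$ a \emph{$\tau$-isometry} if $D_\tau hD_\tau^{-1}$ is an isometry. The congruent copies of a set $D_\tau S$ are exactly the sets $D_\tau h^{-1}(S)$, where $h$ is a $\tau$-isometry. The linear part $T$ of a $\tau$-isometry satisfies $T^{-1}=D_\tau^{-2}T^{\top}D_\tau^2$. In particular,
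\begin{equation}\label{eq:matrix}
\begin{gathered}
|\det T|=1,\qquad (T^{-1})_{ii}=T_{ii},\\
|(T^{-1})_{ij}|=\tau^{2(j-i)}|T_{ji}|\quad\text{for } i<j.
\end{gathered}
\end{equation}

\subsection{Lemma about isometries of a compressed polytope}

The following statement replaces isometries by triangular maps.

\begin{lemma}\label{lem:transfer}
Let $P\subset\E^n$ be an origin-symmetric convex polytope with nonempty interior, let $X\subset\partial P$ be a finite set in general position, and let $q\ge n$ be an integer. Suppose that every triangular map $h\ne\pm\id$ sends at most $q$ points of $X$ into $P$. Then, for all sufficiently small $\tau$, every congruent copy of $\inter(D_\tau P)$ contains at most $q$ points of $D_\tau X$.
\end{lemma}

The proof is by compactness. Some care is needed for isometries tending to $\pm\id$, since these two maps send all of $X$ into $P$. We handle them by passing to the direction in which they approach their limit. The required facts about matrices are collected in the next lemma, which is a group contraction in the sense of In\"on\"u and Wigner~\cite{IW}.

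\begin{lemma}\label{lem:limit}
Let $\tau_r\to0$, and let $T_r$ be square matrices of a fixed size satisfying~\eqref{eq:matrix} with $\tau=\tau_r$.
\begin{enumerate}
\item[(i)] If $T_r\to T$, then $T$ is lower triangular with diagonal entries $\pm1$.
\item[(ii)] If $(T_r-I)/\delta_r\to A$ for some positive $\delta_r\to0$, then $A$ is lower triangular with zero diagonal.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $|\det T|=1$, so $T_r^{-1}\to T^{-1}$. Passing to the limit in~\eqref{eq:matrix} shows that $T^{-1}$ is lower triangular and $(T^{-1})_{ii}=T_{ii}$. Thus $T$ is lower triangular and $T_{ii}^2=1$.

In (ii) we have $(T_r^{-1}-I)/\delta_r\to-A$. For $i<j$, dividing the last relation in~\eqref{eq:matrix} by $\delta_r$ and passing to the limit gives $A_{ij}=0$. The relation between the diagonal entries gives $-A_{ii}=A_{ii}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
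Suppose that the conclusion fails. As $X$ is finite, there are a set $Y\subset X$ with $q+1$ points, a sequence $\tau_r\to0$, and $\tau_r$-isometries $h_r$ such that $h_r(Y)\subset\inter P$. The set $Y$ contains $n+1$ affinely independent points and $P$ is bounded, so the sequence $h_r$ is bounded. Passing to a subsequence, we may assume that $h_r\to h$. Then $h(Y)\subset P$, and $h$ is triangular by Lemma~\ref{lem:limit}(i). Hence $h=\pm\id$. Since $P=-P$, we may replace $h_r$ by $-h_r$ if necessary and assume that $h_r\to\id$.

We have $h_r\ne\id$ because $Y\subset\partial P$. Passing to a further subsequence, let
\[
L=\lim_{r\to\infty}\frac{h_r-\id}{\|h_r-\id\|}.
\]
This is a nonzero affine map. By Lemma~\ref{lem:limit}(ii), for every $\eta>0$ the map $\id+\eta L$ is triangular with all $\eps_j=1$. It is different from $\pm\id$.

Write $P=\{x:\langle a,x\rangle\le1\text{ for all }a\in\mathcal A\}$, where $\mathcal A$ is finite. If $y\in Y$ and $a\in\mathcal A$ satisfy $\langle a,y\rangle=1$, then $\langle a,h_r(y)-y\rangle<0$ for all $r$, and so $\langle a,L(y)\rangle\le0$. The other inequalities defining $P$ are strict at $y$. Therefore $(\id+\eta L)(Y)\subset P$ for small $\eta>0$, which contradicts the hypothesis.
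\end{proof}

\subsection{Points near the vertices of a cube}\label{sec:points}

In Sections~\ref{sec:points} and~\ref{sec:signs} we assume that $n\ge11$ and put $N=2^{n-3}$. For $j=2,\dots,n$ let
\[
f_j(s)=1-s^2-s^{2j}.
\]
These functions are even, and $f_j''\le-2$. For $0<s\le\frac12$ we have
\begin{equation}\label{eq:f}
\tfrac12\le1-2s^2\le f_j(s)\le1,\qquad 0<-f_j'(s)\le3s.
\end{equation}
Consider the origin-symmetric convex body
\[
W=\bigl\{x\in\E^n:\ |x_1|\le\tfrac12,\ \ |x_j|\le f_j(x_1)\text{ for }j=2,\dots,n\bigr\}\subset[-1,1]^n.
\]
Each sign vector $\sigma=(\sigma_2,\dots,\sigma_n)\in\{-1,1\}^{n-1}$ determines a curve
\[
\gamma_\sigma(s)=\bigl(s,\sigma_2f_2(s),\dots,\sigma_nf_n(s)\bigr),\qquad |s|\le\tfrac12,
\]
which lies on $\partial W$. Our points will be $v^i=\gamma_{\sigma^i}(b_i)$, $1\le i\le N$. We choose the heights $b_i$ first, in a way that works for all sign vectors $\sigma^i$.

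\begin{lemma}\label{lem:heights}
There are positive numbers $b_1,\dots,b_N$ with $b_1\le\frac1{2n}$ and $b_k\le\frac12b_{k-1}$ for $k\ge2$, such that for every choice of $\sigma^1,\dots,\sigma^N$ the following holds.
\begin{enumerate}
\item[(i)] The points $v^1,\dots,v^N$ are in general position.
\item[(ii)] If $i_0<\dots<i_n<k$ and $v^k=\sum_{r=0}^n\alpha_rv^{i_r}$ with $\sum_{r=0}^n\alpha_r=1$, then
\[
\sum_{r=0}^n|\alpha_r|\le\frac{b_{k-1}}{100\,n\,b_k}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $b_1=\frac1{2n}$, and suppose that $b_1,\dots,b_{k-1}$ have been chosen. There are finitely many choices of signs and of indices $i_0<\dots<i_n<k$, and $W$ is compact. So there is $M\ge1$ such that, for all these choices, the barycentric coordinates of any point of $W$ with respect to $v^{i_0},\dots,v^{i_n}$ have absolute values summing to at most $M$. Any positive $b_k\le b_{k-1}/(100nM)$ then satisfies (ii).

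The polynomials $1,s,f_2,\dots,f_n$ have distinct degrees, so every hyperplane meets every curve $\gamma_\sigma$ in a finite set. Hence, after excluding finitely many values of $b_k$, no point $\gamma_\sigma(b_k)$ lies in the affine hull of $n$ or fewer of the preceding points, whatever their signs are. This gives (i).
\end{proof}

Fix these heights. Given the sign vectors, we call a set of indices $J\subset\{1,\dots,N\}$ \emph{separated} if $\sigma^i\ne\pm\sigma^k$ for all distinct $i,k\in J$. We put
\[
P_J=\conv\{\pm v^i:i\in J\}\subset W.
\]

\begin{lemma}\label{lem:displacement}
Let $J$ be separated, $i\in J$, $y\in P_J$, and $t=b_i-y_1$. If $|y_j|\ge f_j(b_i)$ for some $j\ge2$, then $t\ge0$ and
\[
\frac{t}{3nb_i}\le\|y-v^i\|_\infty\le\frac{24t}{b_i}.
\]
\end{lemma}

The idea is that, by the strict concavity of $f_j$, the point $y$ is a convex combination in which the points other than $v^i$ have total weight of order $t/b_i$. All those points are near other vertices of the cube, so this weight is also the order of the distance from $y$ to $v^i$.

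\begin{proof}
Let $b=b_i$, and write
\[
y=(1-\mu)v^i+\sum_w\lambda_ww,\qquad \lambda_w\ge0,\quad \mu=\sum_w\lambda_w\le1,
\]
where $w$ runs over the points $\pm v^k$, $k\in J$, other than $v^i$. Put $S=\sum_w\lambda_w(w_1-b)^2$, and note that $\sum_w\lambda_w(w_1-b)=-t$. Since $f_j''\le-2$,
\[
|w_j|=f_j(w_1)\le f_j(b)+f_j'(b)(w_1-b)-(w_1-b)^2.
\]
Taking the convex combination, we obtain
\[
f_j(b)\le|y_j|\le f_j(b)-f_j'(b)\,t-S.
\]
By~\eqref{eq:f}, it follows that $t\ge0$ and $S\le3bt$. Every $w$ satisfies $|w_1-b|\ge b/2$, so $\mu b^2/4\le S$. The Cauchy--Schwarz inequality gives $t^2\le\mu S$. Hence
\begin{equation}\label{eq:mu}
\frac{t}{3b}\le\mu\le\frac{12t}{b}.
\end{equation}

As $W\subset[-1,1]^n$, we have $\|y-v^i\|_\infty\le2\mu$, which proves the upper bound. For the lower bound, let $\psi(x)=\sum_{l=2}^n\sigma^i_lx_l$. Then
\[
\psi(v^i)\ge(n-1)(1-2b^2)\ge n-\tfrac32.
\]
Since $J$ is separated, each $w$ has a coordinate $l\ge2$ whose sign is opposite to $\sigma^i_l$. By~\eqref{eq:f} this gives $\psi(w)\le n-\frac52$. Thus $\mu\le\psi(v^i-y)\le n\|y-v^i\|_\infty$, and it remains to use~\eqref{eq:mu}.
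\end{proof}

\subsection{Random choice of the signs}\label{sec:signs}

We next choose the sign vectors so that no triangular map pushes many of the points inwards in all the cube coordinates at once.

\begin{lemma}\label{lem:signs}
There are sign vectors $\sigma^1,\dots,\sigma^N$ and a separated set $J$ with $|J|\ge N/2$ which have the following property. For any affine functions $\ell_j\colon\R^{j-1}\to\R$, $2\le j\le n$, fewer than $n(n+1)/2$ indices $i\in J$ satisfy
\begin{equation}\label{eq:inward}
\sigma^i_j\,\ell_j(v^i_1,\dots,v^i_{j-1})<0\quad\text{for all } j=2,\dots,n.
\end{equation}
\end{lemma}

For fixed functions $\ell_j$ and random signs, each index satisfies~\eqref{eq:inward} with probability at most $2^{1-n}$, so we expect less than one such index. The functions have only about $n^2/2$ parameters altogether, and this limits what can be gained by choosing them after the signs are known.

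\begin{proof}
Choose all the signs $\sigma^i_j$ independently and uniformly, and let $m=n(n+1)/2$. Fix a set $Z$ of $m$ indices. For $2\le j\le n$, let $E_j$ be the event that some affine function $\ell_j$ satisfies the $j$-th inequality in~\eqref{eq:inward} for all $i\in Z$. This event depends only on the signs $\sigma^i_l$ with $l\le j$.

Condition on the signs $\sigma^i_l$ with $l<j$. They determine the $m$ points $(v^i_1,\dots,v^i_{j-1})$, $i\in Z$. The affine functions vanishing at one of these points form a hyperplane through the origin in the $j$-dimensional space of all affine functions on $\R^{j-1}$. By Schl\"afli's bound (see~\cite{Co}), $m$ such hyperplanes cut the space into at most
\[
2\sum_{r=0}^{j-1}\binom{m-1}{r}\le2m^{j-1}
\]
open regions. Each region gives one value of $(\sigma^i_j)_{i\in Z}$ for which $E_j$ occurs, so the conditional probability of $E_j$ is at most $2m^{j-1}2^{-m}$. We multiply these bounds and sum over $Z$, using $\binom Nm\le(eN/m)^m$. The probability that~\eqref{eq:inward} holds for some functions $\ell_j$ and some $m$ indices is at most
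\[
\Bigl(\frac{eN}{m}\Bigr)^m2^{n-1}m^{n(n-1)/2}\,2^{-(n-1)m}
=\Bigl(\frac e4\Bigr)^m\frac{2^{n-1}}{m^n}<\frac12.
\]

The expected number of pairs $i<k$ with $\sigma^i=\pm\sigma^k$ is $\binom N22^{2-n}<N/4$. The probability that there are more than $N/2$ such pairs is therefore less than $1/2$. Choose signs for which neither of the two bad events occurs, and obtain $J$ by discarding the larger index of every such pair.
\end{proof}

\subsection{Covering bound for similar copies}\label{sec:final}

We can now verify the hypothesis of Lemma~\ref{lem:transfer}.

\begin{lemma}\label{lem:polytope}
Let $n\ge11$ and $q=n(n+3)/2$. There are an origin-symmetric convex polytope $P\subset\E^n$ with nonempty interior and a finite set $X\subset\partial P$ in general position, with $|X|\ge2^{n-4}$, such that every triangular map $h\ne\pm\id$ sends at most $q$ points of $X$ into $P$.
\end{lemma}

\begin{proof}
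Take the signs and the set $J$ from Lemma~\ref{lem:signs}, and put $P=P_J$ and $X=\{v^i:i\in J\}$. The set $X$ is in general position and has at least $2^{n-4}\ge n+1$ points, so $P$ has nonempty interior. Since $P\subset W$ and $X\subset\partial W$, we have $X\subset\partial P$.

Let $h\ne\pm\id$ be given by~\eqref{eq:triangular}. Replacing $h$ by $-h$ if necessary, we may assume that $h(x)_1=x_1-t$ for a constant $t$. Split the indices $i\in J$ with $h(v^i)\in P$ into two classes. Let $J_1$ consist of those for which $|h(v^i)_j|<f_j(b_i)$ for all $j\ge2$, and let $J_2$ consist of the rest.

If $i\in J_1$, then for each $j\ge2$
\[
\bigl|f_j(b_i)+\sigma^i_j\,\eps_j\ell_j(v^i_1,\dots,v^i_{j-1})\bigr|=|h(v^i)_j|<f_j(b_i).
\]
Thus $i$ satisfies~\eqref{eq:inward} for the functions $\eps_j\ell_j$, and Lemma~\ref{lem:signs} gives $|J_1|\le n(n+1)/2-1$.

Suppose that $J_2$ contains $n+2$ indices $i_0<\dots<i_n<k$. Applying Lemma~\ref{lem:displacement} to $y=h(v^i)$, we find that $t\ge0$ and
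\begin{equation}\label{eq:move}
\frac{t}{3nb_i}\le\|h(v^i)-v^i\|_\infty\le\frac{24t}{b_i}\quad\text{for all } i\in J_2.
\end{equation}
If $t=0$, then $h$ fixes $n+1$ affinely independent points, so $h=\id$, which is excluded. Hence $t>0$. Write $v^k=\sum_r\alpha_rv^{i_r}$ with $\sum_r\alpha_r=1$. As $h$ is affine,
\[
h(v^k)-v^k=\sum_{r=0}^n\alpha_r\bigl(h(v^{i_r})-v^{i_r}\bigr).
\]
Using~\eqref{eq:move}, the inequalities $b_{i_r}\ge b_{k-1}$, and Lemma~\ref{lem:heights}(ii), we get
\[
\frac{t}{3nb_k}\le\|h(v^k)-v^k\|_\infty\le\frac{b_{k-1}}{100\,n\,b_k}\cdot\frac{24t}{b_{k-1}}<\frac{t}{3nb_k},
\]
which is impossible. So $|J_2|\le n+1$, and $|J_1|+|J_2|\le q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\le10$ we have $2^n<16n^2$, and there is nothing to prove. For $n\ge11$, take $P$, $X$ and $q$ from Lemma~\ref{lem:polytope}, and let $K=D_\tau P$ with $\tau$ small enough for Lemma~\ref{lem:transfer}. Each congruent copy of $\inter K$ contains at most $q$ points of $D_\tau X\subset K$. The number of copies in any covering of $K$ is therefore at least
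\[
\frac{|X|}{q}\ge\frac{2^n}{8n(n+3)}\ge\frac{2^n}{16n^2}.\qedhere
\]
\end{proof}

\subsection{Boxes and spaces of constant curvature}

For a fixed ratio, the finite set $X$ can be replaced by a product measure.

\begin{proof}[Proof of Theorem~\ref{thm:box}]
Let $p=\lceil1/\lambda\rceil\ge2$ and $Q=[-1,1]^n$. Any box $K$ is covered by $p^n$ translates of $\lambda K$. We show that $p^n-1$ congruent copies do not suffice for $K=D_\tau Q$ when $\tau$ is small.

Since $2/(p-1)>2\lambda$, there are $p$ intervals of positive length in $[-1,1]$ whose pairwise distances exceed $2\lambda$. Spread mass $1/p$ uniformly over each of them, and let $\nu$ be the product of $n$ copies of this measure. If $h$ is triangular and $x_1,\dots,x_{j-1}$ are given, then the condition $|h(x)_j|\le\lambda$ confines $x_j$ to an interval of length $2\lambda$, which has mass at most $1/p$. By Fubini's theorem,
\begin{equation}\label{eq:box}
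\nu\bigl(h^{-1}(\lambda Q)\bigr)\le p^{-n}\quad\text{for every triangular } h.
\end{equation}

If the claim fails, then there are $\tau_r\to0$ and $\tau_r$-isometries $h_r$ with $\nu(h_r^{-1}(\lambda Q))\ge1/(p^n-1)$. Pass to a subsequence along which either $h_r\to h$, or $\|h_r\|\to\infty$ and $h_r/\|h_r\|\to L\ne0$. Let $F$ be the set of points $x$ such that $h_r(x)\in\lambda Q$ for infinitely many $r$. Then $\nu(F)\ge1/(p^n-1)$.

In the first case, $h$ is triangular by Lemma~\ref{lem:limit}(i) and $F\subset h^{-1}(\lambda Q)$, contrary to~\eqref{eq:box}. In the second case, $L$ vanishes on $F$. Then $F$ lies in a hyperplane and $\nu(F)=0$, which is again a contradiction.
\end{proof}

In curved spaces the same polytope $P$ works after a central projection, because the isometries have the same limits.

\begin{proof}[Proof of Theorem~\ref{thm:curved}]
We may assume that $n\ge11$ and take $P$, $X$ and $q$ from Lemma~\ref{lem:polytope}. Represent the space as
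\[
\{\xi\in\R^{n+1}:\xi_0^2+\kappa(\xi_1^2+\dots+\xi_n^2)=1\},
\]
with $\kappa=1$ for the sphere, and with $\kappa=-1$ and $\xi_0>0$ for the hyperbolic space. Its isometries are given by linear maps preserving this quadratic form. For small $\tau$ and $x\in P$, let $\pi_\tau(x)$ be the point of the space on the ray spanned by $(1,D_\tau x)$. Then $K_\tau=\pi_\tau(P)$ is a convex polytope with interior $\pi_\tau(\inter P)$. It suffices to prove that, for small $\tau$, no isometry sends $q+1$ points of $\pi_\tau(X)$ into $\inter K_\tau$.

Otherwise, there are a set $Y\subset X$ with $q+1$ points, a sequence $\tau_r\to0$, and isometries $U_r$ sending $\pi_{\tau_r}(Y)$ into $\inter K_{\tau_r}$. Put $T_r=\Delta_r^{-1}U_r\Delta_r$, where $\Delta_r=\diag(1,\tau_r,\dots,\tau_r^n)$. This matrix preserves the form
\[
G_r(\xi)=\xi_0^2+\kappa\sum_{j=1}^n\tau_r^{2j}\xi_j^2,
\]
so it satisfies~\eqref{eq:matrix} with indices $0,\dots,n$. For $y\in Y$ we have $T_r(1,y)=\mu_r(1,z_r)$ with $\mu_r>0$ and $z_r\in\inter P$. Moreover, $\mu_r^2=G_r(1,y)/G_r(1,z_r)\to1$. The vectors $(1,y)$, $y\in Y$, span $\R^{n+1}$, so the sequence $T_r$ is bounded, and we may assume that $T_r\to T$.

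By Lemma~\ref{lem:limit}(i) and the relation $\mu_r\to1$, we have $T(1,x)=(1,h(x))$ for a triangular map $h$ with $h(Y)\subset P$. Thus $h=\pm\id$. The isometry $\diag(1,-1,\dots,-1)$ preserves $K_\tau$, so we may assume that $T_r\to I$. Also, $T_r\ne I$ because $Y\subset\partial P$. Along a subsequence, $(T_r-I)/\|T_r-I\|$ tends to a nonzero matrix $A$. By Lemma~\ref{lem:limit}(ii), $A(1,x)=(0,L(x))$, where $L$ is a nonzero affine map such that $\id+\eta L$ is triangular with all $\eps_j=1$ for every $\eta>0$.

Let $\langle a,x\rangle\le1$ be one of the inequalities defining $P$, and suppose that it is an equality at $y\in Y$. The linear functional $\xi\mapsto\sum_{j=1}^na_j\xi_j-\xi_0$ vanishes at $(1,y)$ and is negative at $T_r(1,y)$. Hence $\langle a,L(y)\rangle\le0$. It follows that $(\id+\eta L)(Y)\subset P$ for small $\eta>0$, contradicting Lemma~\ref{lem:polytope}.
\end{proof}

\begin{thebibliography}{99}

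\bibitem{AHZ} D. Aiger, S. Har-Peled, and G. \v{Z}u\v{z}i\'c, \emph{Hadwiger's covering conjecture in three dimensions}, arXiv:2611.32334 (2026).

\bibitem{AKKR} A. Akhiiarov, M. Koshelev, A. Kupavskii, and A. Raigorodskii, \emph{A polynomial method over formal power series}, arXiv:2610.39460 (2026).

\bibitem{ABP} A. Arman, A. Bondarenko, and A. Prymak, \emph{Convex bodies of constant width with exponential illumination number}, Discrete Comput. Geom. \textbf{74} (2025), 196--202.

\bibitem{ABPR} A. Arman, A. Bondarenko, A. Prymak, and D. Radchenko, \emph{On asymptotic Lebesgue's universal covering problem}, arXiv preprint (2025).

\bibitem{BK} K. Bezdek and M. A. Khan, \emph{The geometry of homothetic covering and illumination}, arXiv:1602.06040 (2016).

\bibitem{BL} J. Bourgain and J. Lindenstrauss, \emph{On covering a set in $\mathbf R^N$ by balls of the same diameter}, Geometric aspects of functional analysis (1989--90), Lecture Notes in Math., vol.~1469, Springer, Berlin, 1991, pp.~138--144.

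\bibitem{BMP} P. Brass, W. Moser, and J. Pach, \emph{Research problems in discrete geometry}, Springer, New York, 2005.

\bibitem{CHMT} M. Campos, P. van Hintum, R. Morris, and M. Tiba, \emph{Towards Hadwiger's conjecture via Bourgain slicing}, arXiv:2206.11227 (2022).

\bibitem{Co} T. M. Cover, \emph{Geometrical and statistical properties of systems of linear inequalities with applications in pattern recognition}, IEEE Trans. Electron. Comput. \textbf{EC-14} (1965), 326--334.

\bibitem{EF} P. Erd\H{o}s and Z. F\"uredi, \emph{The greatest angle among $n$ points in the $d$-dimensional Euclidean space}, Ann. Discrete Math. \textbf{17} (1983), 275--283.

\bibitem{Cube} \emph{Four smaller cubes are necessary and sufficient to cover a unit cube}, arXiv:2612.26604 (2026).

\bibitem{GH} B. Gerencs\'er and V. Harangi, \emph{Acute sets of exponentially optimal size}, Discrete Comput. Geom. \textbf{62} (2019), 775--780.

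\bibitem{GM} I. Gohberg and A. Markus, \emph{A certain problem about the covering of convex sets with homothetic ones} (Russian), Izv. Moldav. Fil. Akad. Nauk SSSR \textbf{10} (1960), 87--90.

\bibitem{Go} Y. Gorodzha, \emph{Fractional illumination and the optimal exponential rate in Hadwiger's covering conjecture}, arXiv:2609.23913 (2026).

\bibitem{Ha} H. Hadwiger, \emph{Ungel\"oste Probleme, Nr.~20}, Elem. Math. \textbf{12} (1957), 121.

\bibitem{HSTV} H. Huang, B. A. Slomka, T. Tkocz, and B.-H. Vritsiou, \emph{Improved bounds for Hadwiger's covering problem via thin-shell estimates}, J. Eur. Math. Soc. \textbf{24} (2022), 1431--1448.

\bibitem{IW} E. In\"on\"u and E. P. Wigner, \emph{On the contraction of groups and their representations}, Proc. Nat. Acad. Sci. U.S.A. \textbf{39} (1953), 510--524.

\bibitem{KK} J. Kahn and G. Kalai, \emph{A counterexample to Borsuk's conjecture}, Bull. Amer. Math. Soc. (N.S.) \textbf{29} (1993), 60--62.

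\bibitem{Ku} W. Kuperberg, \emph{A problem in geometry}, \url{https://webhome.auburn.edu/~kuperwl/}.

\bibitem{Le} F. W. Levi, \emph{\"Uberdeckung eines Eibereiches durch Parallelverschiebung seines offenen Kerns}, Arch. Math. \textbf{6} (1955), 369--370.

\bibitem{Caps} \emph{Lower bounds for Borsuk numbers from complex and quaternionic projective caps}, arXiv:2612.36563 (2026).

\bibitem{Na} M. Nasz\'odi, \emph{On the constant of homothety for covering a convex set with its smaller copies}, arXiv:0901.2652 (2009).

\bibitem{Ra} A. M. Raigorodskii, \emph{On a bound in Borsuk's problem}, Russian Math. Surveys \textbf{54} (1999), 453--454.

\bibitem{RZ} C. A. Rogers and C. Zong, \emph{Covering convex bodies by translates of convex bodies}, Mathematika \textbf{44} (1997), 215--218.

\bibitem{Sch} O. Schramm, \emph{Illuminating sets of constant width}, Mathematika \textbf{35} (1988), 180--189.

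\end{thebibliography}

\end{document}
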